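# Kinetic stage of evolution of the quantum pendulum: irreversibility for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A kinetic equation needs fresh random phases at every step, whereas an error in the parameters of a drive is made only once. Can such a static error make a few-level quantum system irreversible forever? We answer this question for the Mathieu–Schrödinger equation with a slowly modulated barrier. Chotorlishvili and Ugulava argued that its populations creep along the energy terms and become equal. In their model a symmetry forbids this. We add a weak odd potential, use a pulsed modulation with a second tone, and average only over the frequency and phase of that tone. For a generic odd potential we prove that the density matrix obeys a kinetic equation in the adiabatic limit, uniformly over an unlimited number of cycles. If the potential connects only $N$ levels, the initial state is forgotten and the entropy never again falls appreciably below $k_B\ln N$. The evolution operator on these levels acquires the statistics of the circular unitary ensemble. The uniform limit fails for periodic driving, and also for a dense set of sharp incommensurate frequencies.

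**Keywords:** Quantum Chaos, Mathieu Equation, Kinetic Equation, Quasiperiodic Driving.

## Introduction

Statistical behavior in classical mechanics does not require many particles. Trajectories near a perturbed separatrix are unstable, and an average over a small error of the parameters turns reversible motion into relaxation. Quantum evolution is linear and has no such instability. Its kinetic equations are usually obtained by discarding interference after each transition. But a closed system meets the same imperfect drive in every cycle, so its phases are correlated and the discarded terms may return. Under what conditions do they never return?

Chotorlishvili and Ugulava [1], reviewing the works [2], studied this problem for a quantum pendulum with a modulated barrier. Its levels form rotational doublets at a low barrier and tunneling doublets at a high one. They argued that each visit to a doublet equalizes its two populations. This gave a recurrence, their Eq. (75), and the final populations $1/N$. The recurrence was extrapolated from the first cycle. In a second part they assumed random matrix statistics and obtained the entropy growth $k_B\ln N$.

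Independence of phases is also the starting point of Wilkinson's theory of dissipation [3] and of the recent theory of entropy production at a quantum separatrix by Stabel and Anglin [4]. They test it numerically on a forward and backward sweep of a pendulum. Under periodic repetition it can fail because of localization [5]. Classical diffusion has been proved for quantum walks which receive new randomness at every step [6]. Slow deterministic cycles have been shown to permute levels over finitely many periods [7].

Infinite times are treated in the theory of Hilbert-space ergodicity, which concerns time averages. Fibonacci sequences of gates give Haar statistics [8]. A quasiperiodic drive with quasienergy states needs at least $N(N-1)$ tones to give exactly Haar-distributed evolution operators [9]. For a qubit, $m$ tones can reproduce the state moments up to order $2m-3$ [10]. Time averages, however, neither give a kinetic equation nor exclude revivals.

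In this paper we derive the kinetic equation from the full Schrödinger equation of the pendulum, with only two uncertain numbers. The error tends to zero uniformly in the number of cycles, so the time may be sent to infinity before the adiabatic limit is taken. To our knowledge this has not been obtained before for a quasiperiodically driven closed system. The main step is Lemma 3, which excludes revivals at all times by using a bounded number of cycles. Its idea comes from Rudolph's theorem that mixing lifts to weakly mixing isometric extensions [11]. Here the drive is not mixing and the Hilbert space is infinite-dimensional, and we give an independent proof.

The paper has two parts. Section I treats the pendulum, proves the main result (Theorem 1), and shows why the second tone is needed. Section II derives random matrix statistics for the same system.

## I. Quantum Pendulum

### A. Hamiltonian and Mathieu characteristics

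The Hamiltonian acts on $2\pi$-periodic functions:

$$H_0(l)=-\partial_\varphi^2+2l\cos2\varphi ,\qquad l\ge0. \tag{1}$$

We number its real normalized eigenfunctions as $e_{2m}=ce_m$ and $e_{2m-1}=se_m$. The energies are $E_n(l)$, and $|n\rangle$ denotes $e_n$ at $l=0$.

We use the following standard facts [12]. Both $E_n$ and $e_n$ are real analytic in $l$, including at $l=0$. For $l>0$ one has $E_0<E_1<E_2<\dots$. At small $l$, $E_0(0)=0$ and

$$E_{2m-1}(0)=E_{2m}(0)=m^2,\qquad E_{2m}-E_{2m-1}\sim c_m l^m,\quad c_m>0. \tag{2}$$

As $l\to\infty$,

$$E_{2m}=-2l+(4m+2)\sqrt l+O(1),\qquad E_{2m+1}-E_{2m}=O(e^{-\sqrt l}). \tag{3}$$

In this limit each $e_n$ concentrates at $\varphi=\pm\pi/2$, and

$$\|e_{2m+1}-\operatorname{sgn}(\sin\varphi)\,e_{2m}\|\to0 . \tag{4}$$

### B. Symmetry and conserved populations

The operator (1) commutes with $\varphi\to-\varphi$ and $\varphi\to\varphi+\pi$. These generate the Klein group, and the four symmetry sectors consist of the levels with a given $n$ modulo 4.

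For any function $l(t)$, the weights of the sectors are therefore conserved. Averaging over parameters does not change them. A system started in $e_n$ never populates $e_{n\pm1}$, so the recurrence of [1] cannot hold without symmetry breaking.

The symmetry also has a useful consequence. By (2) and (3), the distance from $E_n$ to the other levels of its own sector is bounded below on $[0,\infty)$. Since $\partial_lH_0$ is bounded, perturbation theory bounds the first two $l$-derivatives of $E_n$ and $e_n$ uniformly in $l$. In addition, $E_n'=2\langle e_n,\cos2\varphi\,e_n\rangle\to-2$ as $l\to\infty$.

### C. Modulation with two tones

Let $s=\nu t$ be the slow time. We consider

$$i\nu\,\partial_s\psi=[H_0(l(s))+\nu W(\varphi)]\psi , \tag{5}$$

where $W$ is real, continuous, $2\pi$-periodic and odd. Fixed levels merge only at $l=0$ and $l=\infty$, so the modulation should visit both regions. We take

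$$l(s)=\lambda(s)\,[1+\eta\cos(\gamma s+x)]+L\mu(s),\qquad 0<\eta<1. \tag{6}$$

The pulses $\lambda,\mu\ge0$ are smooth and have period 1. On $[0,1]$, $\lambda$ is positive exactly on $(s_1,1)$ and $\mu$ exactly on $(s_2,s_3)$, where $0<s_1<s_2<s_3<1$. Their shapes are otherwise arbitrary. The height $L=L(\nu)$ satisfies

$$L/\ln^2\nu\to\infty,\qquad L\le\nu^{-1/4}. \tag{7}$$

Each cycle passes through the three domains of [1]: the rotational domain $G_-=[0,s_1]$, the oscillatory domain $G_+=(s_2,s_3)$, and the remaining nondegenerate domain $G$.

Put $w_j=\pi^{-1}\int_0^{2\pi}W\sin j\varphi\,d\varphi$. To the pair of levels $(n,n+1)$ we assign

$$\vartheta_n=\begin{cases}s_1w_{n+1}/2,& n\text{ odd},\\ (s_3-s_2)W(\pi/2),& n\text{ even},\end{cases}\qquad p_n=\sin^2\vartheta_n . \tag{8}$$

Let $N$ be the smallest positive even number with $w_N=0$, and let $N=\infty$ if there is none. We assume

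$$\sin2\vartheta_n\ne0\qquad\text{for }n<N-1. \tag{9}$$

A generic $W$ satisfies (9) with $N=\infty$. An example is $\sum_{j\ge1} 2^{-j}\sin j\varphi$. For a finite even $N$, the potential

$$W=\frac{\pi\sin\varphi}{4(s_3-s_2)}+\frac{\pi}{2s_1}\sum_{m=1}^{N/2-1}\sin2m\varphi$$

gives $p_n=1/2$ for all $n<N-1$, which is the case considered in [1].

Only the phase $x$ and the frequency $\gamma$ of the second tone are uncertain. They are constant in time and have a joint probability density $f(x,\gamma)$. This density may be arbitrarily narrow but does not depend on $\nu$. A bar denotes the average with $f$.

If $U(x,\gamma)$ is the propagator over the first cycle, the propagator over $k$ cycles and the averaged evolution are

$$U_k=U(x+(k-1)\gamma,\gamma)\cdots U(x,\gamma),\qquad \mathcal E_k\rho=\overline{U_k\rho\, U_k^\dagger}. \tag{10}$$

Operators $\rho,\sigma$ on which $\mathcal E_k$ acts are measured in the Hilbert–Schmidt norm $\|\cdot\|_2$, in which $\mathcal E_k$ is a contraction. Error terms below are uniform in $x$ and in bounded sets of $\gamma$.

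### D. Passage through the degenerate domains

Let $\tau_n=|n\rangle\langle n+1|+|n+1\rangle\langle n|$. Split the cycle at $s_*=(s_2+s_3)/2$ into $J_1=[0,s_*]$ and $J_2=[s_*,1]$, and define

$$R_-=\prod_{n\ \rm odd}e^{-i\vartheta_n\tau_n},\qquad R_+=\prod_{n\ \rm even}e^{-i\vartheta_n\tau_n},\qquad D_a=\operatorname{diag}\,\exp\Big(-\frac i\nu\int_{J_a}E_n(l(s))\,ds\Big). \tag{11}$$

**Lemma 1.** *For every $n$, as $\nu\to0$,*

$$\|(U-A)|n\rangle\|\to0,\qquad A=D_2R_+D_1R_- . \tag{12}$$

*Proof.* Let $U^0(s)$ be the propagator for $W=0$, and put $\theta_n(s)=\nu^{-1}\int_0^sE_n\,ds'$. We first apply the usual adiabatic argument within one sector. The vector $r_n=(H_0-E_n)^{-1}e_n'$, with the reduced resolvent of that sector, is bounded together with its $l$-derivative. The function $e^{-i\theta_n}(e_n+i\nu\dot l\,r_n)$ satisfies (5) with $W=0$ up to a remainder of norm $\nu^2\|d(\dot l r_n)/ds\|=O(\nu^2L^2)$. Hence

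$$U^0(s)|n\rangle=e^{-i\theta_n(s)}e_n(l(s))+O(\nu L^2). \tag{13}$$

Write the full propagator as $U^0Y$, so that $i\dot Y=W_IY$ with $W_I=U^{0\dagger}WU^0$. We compare $W_I$ with the operator $\widetilde W(s)$ which equals

- $\frac12\sum_{n\ \rm odd}w_{n+1}\tau_n$ in $G_-$,
- $W(\pi/2)\,D_1^\dagger\big(\sum_{n\ \rm even}\tau_n\big)D_1$ in $G_+$,
- zero in $G$.

We claim that $Z(s)=\int_0^s(W_I-\widetilde W)\,ds'$ satisfies $Z(s)|n\rangle\to0$ uniformly in $s$.

By (4), $We_n$ approaches $W(\pi/2)$ times the tunneling partner of $e_n$ as $l\to\infty$. Together with Dini's theorem on bounded intervals, this shows that $We_n=\sum_mW_{mn}(l)e_m$ converges uniformly in $l\ge0$. By (13) it is thus enough to treat each matrix element

$$e^{i(\theta_m-\theta_n)}W_{mn}(l(s)). \tag{14}$$

Diagonal elements vanish because $W$ is odd. Small neighborhoods of the ends of the domains contribute little to the integral. Outside these neighborhoods there are three cases.

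In $G$, the function $l(s)$ is positive and independent of $\nu$. The gaps are bounded below, and integration by parts gives $O(\nu)$.

In $G_-$ the same holds except for the pairs $(2m-1,2m)$. For these, (14) equals $w_{2m}/2$ exactly.

In $G_+$, $W_{mn}\to0$ except for the pairs $(2m,2m+1)$, where it tends to $W(\pi/2)$. Their splitting is $o(\nu)$ by (3) and (7), so their phase difference equals its value at $s_*$ up to $o(1)$. This proves the claim.

Now let $i\,d\widetilde Y/ds=\widetilde W\widetilde Y$ with $\widetilde Y(0)=1$, and put $y=Y|n\rangle$, $\tilde y=\widetilde Y|n\rangle$. Then

$$\langle y(1),\tilde y(1)\rangle-1=i\int_0^1\langle y,\dot Z\tilde y\rangle\,ds .$$

Both vectors have bounded derivatives, and $\tilde y$ involves only the levels within distance 2 of $n$. Integration by parts shows that the right side tends to zero. Finally, $\widetilde Y(1)=D_1^\dagger R_+D_1R_-$, and $U^0(1)$ may be replaced by $D_2D_1$ by (13). ∎

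The matrix $A$ is banded. Hence (12) extends to any fixed number $j$ of cycles, with the product $A_j$ formed as in (10).

### E. Self-chaotization of the phases

A matrix element of $A_j\sigma A_j^\dagger$ is a finite sum over pairs of paths through the levels. Each pair carries a factor $e^{i\Phi/\nu}$ with

$$\Phi(x,\gamma)=\sum_{m<j}\sum_{a=1,2}\int_{m+J_a}h_{a,m}(l(s))\,ds . \tag{15}$$

Each $h_{a,m}$ is a finite combination $\sum_nc_nE_n$ with integer coefficients and $\sum_nc_n=0$.

We call $b\,e^{i\Phi/\nu}$ an *oscillating term* if:

- $b$ is bounded and independent of $x,\gamma$;
- $\Phi$ is periodic in $x$, and its first and second derivatives are bounded uniformly in $\nu$;
- $\partial_x\Phi$ converges uniformly to a continuous function which is nonzero almost everywhere.

This class is preserved by complex conjugation and by a shift $x\to x-j\gamma$ with fixed $j$.

**Lemma 2.** *If at least one function $h_{a,m}(l)$ in (15) is not constant, then $e^{i\Phi/\nu}$ is an oscillating term.*

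*Proof.* The derivatives of $l(s)$ in $x$ and $\gamma$ do not contain $L$, so the bounds follow from Section I B. The domain $G_-$ does not contribute to $\partial_x\Phi$. The contribution of $G_+$ tends to zero, since $h'(l)\to-2\sum c_n=0$. Thus $\partial_x\Phi\to\partial_x\Psi$, where $\Psi$ is the integral (15) restricted to $G$. It is analytic in $x$ and independent of $\nu$.

The first Fourier coefficient of $\Psi$ in $x$ is $\int\xi(s)e^{i\gamma s}ds$, where on $m+(J_a\cap G)$

$$\xi(s)=\frac1{2\pi}\int_0^{2\pi}h_{a,m}\big(\lambda(s)(1+\eta\cos u)\big)\cos u\,du .$$

A nonconstant $h$ has the form $h(0)+\beta l^r+O(l^{r+1})$ with $\beta\neq0$ and $r\ge1$. Moreover $\int(1+\eta\cos u)^r\cos u\,du>0$. Therefore $\xi\ne0$ near the end of the corresponding interval at which $\lambda\to0$.

The Fourier coefficient is thus a nonzero entire function of $\gamma$. Outside its isolated zeros, $\Psi$ is not constant in $x$, and $\partial_x\Psi$ has only finitely many zeros in $x$. ∎

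The average of an oscillating term tends to zero. Indeed, approximate $f$ in $L^1$ by a smooth function compactly supported where $\partial_x\Psi\ne0$, and integrate by parts in $x$.

For $n\ne m$ the function $E_n-E_m$ is not constant, since it is nonzero for $l>0$ and tends to $0$ or $\pm\infty$. Only pairs of coinciding paths therefore survive. If $\mathcal D$ denotes the diagonal part of a matrix, their sum is $\mathcal T^j\sigma$, where

$$\mathcal T\sigma=\mathcal D\big(R_+\,\mathcal D(R_-\sigma R_-^\dagger)\,R_+^\dagger\big). \tag{16}$$

On populations, $\mathcal T$ is the kinetic equation

$$P_n\to(1-p_n)P_n+p_nP_{n+1},\qquad P_{n+1}\to p_nP_n+(1-p_n)P_{n+1}, \tag{17}$$

applied first for odd and then for even $n$. For $p_n=1/2$ it is the recurrence (75) of [1]. We have shown that, for each finite matrix $\sigma$ and each fixed $j$,

$$\|\mathcal E_j\sigma-\mathcal T^j\sigma\|_2\to0\qquad(\nu\to0). \tag{18}$$

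### F. Kinetic stage at arbitrarily long times

The number of paths grows exponentially with $j$, and the errors of Lemma 1 accumulate. Formula (18) therefore says nothing about $j\to\infty$ at a fixed $\nu$, and a different argument is needed.

*a) Absence of revivals*

The argument controls $K$ cycles at the beginning of the evolution and $K$ cycles at its end. For the rest of the evolution it uses only unitarity. We state it for a general system.

**Lemma 3.** *Let $\mathcal U(x,\gamma)$ be unitary operators on a Hilbert space, depending on $\nu$, periodic in $x$ and continuously differentiable, with $\|\partial_x\mathcal U\|,\|\partial_\gamma\mathcal U\|\le C/\nu$. Form $\mathcal U_k$ as in (10). Suppose that a vector $\sigma$ has two properties.*

*(A) For each $j\ge0$, $\langle\sigma,\mathcal U_j\sigma\rangle$ is the sum of a number $C_j$ independent of $x,\gamma$, finitely many oscillating terms, and $o(1)$. With $C_{-j}=C_j^*$, the matrices $(C_{j-i})_{0\le i,j<K}$ are bounded above by a constant $B$ independent of $K$ and $\nu$.*

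*(B) For every $\varepsilon>0$ there are $K$ and an orthogonal projector $\mathcal P$ of rank at most $\varepsilon^2K$ such that $\limsup_{\nu\to0}\overline{\|(1-\mathcal P)\mathcal U_j\sigma\|}\le\varepsilon$ for all $j<K$ and every density $f$.*

*Then $\|\overline{\mathcal U_k\sigma}\|\to0$ when $\nu\to0$ and $k\to\infty$, with no relation imposed between $\nu$ and $k$.*

*Proof.* A change of $f$ changes $\overline{\mathcal U_k\sigma}$ by at most its $L^1$ norm times $\|\sigma\|$. We may thus assume that $f$ is smooth and supported in a set $\Omega$ which is the circle of $x$ times a bounded interval of $\gamma$.

We first need an estimate for oscillating terms. Let $a$ be smooth and compactly supported. Let $g(y,\gamma)$ be continuously differentiable and periodic in $y$, with $|g|\le1$ and $|\partial_\gamma g|\le C'/\nu$. Then, uniformly in such $g$,

$$\iint a\,e^{i\Phi/\nu}\,g(x+k\gamma,\gamma)\,dx\,d\gamma\to0\qquad(\nu\to0,\ k\to\infty). \tag{19}$$

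Indeed, up to an arbitrarily small $L^1$ error in $a$, we may assume that $|\partial_x\Phi|\ge c>0$ on its support for small $\nu$. The derivative $\nabla=k^{-1}\partial_\gamma-\partial_x$ annihilates $x+k\gamma$, so $|\nabla g|\le C'/(k\nu)$. For large $k$ we have $|\nabla\Phi|\ge c/2$, and $\nabla^2\Phi$ is bounded. The integral equals $i\nu\iint e^{i\Phi/\nu}\,\nabla(ag/\nabla\Phi)$, which is $O(\nu+1/k)$.

Now fix $\varepsilon,K,\mathcal P$ as in (B), and let $Q$ be any unit vector. Omitting the second argument $\gamma$, put

$$y=x+k\gamma,\qquad f_j=f(x-j\gamma),\qquad\sigma_j=\mathcal U_j(x-j\gamma)\sigma,\qquad Q_j=\mathcal U_j(y-j\gamma)Q .$$

Splitting $k+j$ cycles in two ways gives

$$\mathcal U_j(y-j\gamma)\,\mathcal U_k(x-j\gamma)=\mathcal U_k(x)\,\mathcal U_j(x-j\gamma).$$

We shift the integration variable by $j\gamma$ and average over $j<K$:

$$\langle Q,\overline{\mathcal U_k\sigma}\rangle=\iint\frac1K\sum_{j<K}f_j\,\langle Q_j,\mathcal U_k(x)\sigma_j\rangle\,dx\,d\gamma . \tag{20}$$

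The parts $(1-\mathcal P)\sigma_j$ contribute at most $\varepsilon+o(1)$. For the rest introduce $M=K^{-1}\sum_jf_j|Q_j\rangle\langle\sigma_j|$ and an orthonormal basis $v_b$ of the range of $\mathcal P$. The remaining integrand is $\sum_b\langle Mv_b,\mathcal U_kv_b\rangle$. By the Cauchy–Schwarz inequality,

$$|\langle Q,\overline{\mathcal U_k\sigma}\rangle|\le\varepsilon+o(1)+\varepsilon\Big(K|\Omega|\iint\|M\|_2^2\Big)^{1/2}. \tag{21}$$

The long propagator $\mathcal U_k$ has dropped out. We have

$$\|M\|_2^2=K^{-2}\sum_{i,j}f_if_j\,\langle\sigma_i,\sigma_j\rangle\langle Q_j,Q_i\rangle , \tag{22}$$

and $\langle\sigma_i,\sigma_j\rangle=\langle\sigma,\mathcal U_{j-i}(x-j\gamma)\sigma\rangle$ for $j\ge i$. We insert (A).

As a function of $(y,\gamma)$, the factor $\langle Q_j,Q_i\rangle$ satisfies the conditions on $g$, with $C'$ independent of $Q$ and $k$. Hence the oscillating terms disappear by (19).

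The numbers $C_{j-i}$ are paired in (22) with the positive semidefinite Gram matrix of the vectors $f_jQ_j$. They contribute at most $BK^{-2}\sum_jf_j^2$. Therefore $\iint\|M\|_2^2\le B\|f\|_\infty/K+o(1)$, uniformly in $Q$. By (21),

$$\limsup\|\overline{\mathcal U_k\sigma}\|\le\varepsilon+\varepsilon\,(B|\Omega|\,\|f\|_\infty)^{1/2},$$

and $\varepsilon$ is arbitrary. ∎

*b) Loss of memory in the pendulum*

We apply Lemma 3 to $\mathcal U\sigma=U\sigma U^\dagger$ on Hilbert–Schmidt operators. The derivative bounds follow from Duhamel's formula, since $\partial_xl$ and $\partial_\gamma l$ are bounded during one cycle.

Every finite traceless matrix on the levels $n<N$ is a combination of the matrices $|n\rangle\langle m|$ with $n\ne m$, and

$$g_n=|n\rangle\langle n|-|n+1\rangle\langle n+1|,\qquad n<N-1 .$$

It suffices to check (A) and (B) for these.

*Property (A).* Section I E gives the required expansion with $C_j=\langle\sigma,\mathcal T^j\sigma\rangle$. For $\sigma=|n\rangle\langle m|$ we have $C_j=0$ when $j\ge1$, so $B=1$.

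For $\sigma=g_n$ we use the dissipation in (17). Let $u$ be real and diagonal, and let $v$ be its image after the odd half-step. Then

$$\Delta(u):=\|u\|_2^2-\|\mathcal Tu\|_2^2=\sum_{m\ \rm odd}2p_m(1-p_m)(u_m-u_{m+1})^2+\sum_{m\ \rm even}2p_m(1-p_m)(v_m-v_{m+1})^2. \tag{23}$$

For even $n$, $\langle g_n,\mathcal Tu\rangle=(1-2p_n)(v_n-v_{n+1})$. For odd $n$ it equals

$$(1-2p_n)(u_n-u_{n+1})+p_{n-1}(v_{n-1}-v_n)+p_{n+1}(v_{n+1}-v_{n+2}).$$

By (9), in both cases $\langle g_n,\mathcal Tu\rangle^2\le b\,\Delta(u)$ with a constant $b$ independent of $u$.

Given real $z_0,\dots,z_{K-1}$, define $u^{-1}=0$ and $u^j=\mathcal Tu^{j-1}+z_jg_n$. The quadratic form $F=\sum_{i,j}z_iz_jC_{j-i}$ can be written in two ways:

$$F=2|z|^2+2\sum_jz_j\langle g_n,\mathcal Tu^{j-1}\rangle=\|u^{K-1}\|_2^2+\sum_j\Delta(u^{j-1}).$$

Hence $F\le2|z|^2+2|z|\sqrt{bF}$, which gives $F\le4(1+b)|z|^2$.

*Property (B).* Let $\Pi_d$ project on the levels $n<d$, and take $\mathcal P\sigma=\Pi_d\sigma\Pi_d$, which has rank $d^2$. Choose $K=\lceil d^2/\varepsilon^2\rceil$. If $N$ is finite, $A$ preserves the range of $\Pi_N$, and $d=N$ suffices.

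If $N=\infty$, take $d$ large and divisible by 4. Let $q$ be the probability that the Markov chain (17), started at a fixed level, reaches the level $d$ within $K$ cycles. To do so it must cross each of the $d/4$ links $(n,n+1)$ with odd $n\in[d/2,d)$. For each of them $q\le p_nt_n$, where $t_n=\sum_{j<K}P_n(j)$ and $\sum_nt_n\le K$. Summing the square roots gives

$$q\le\frac{16K}{d^2}\sum_{n\ge d/2,\ n\ \rm odd}p_n .$$

By (8) and Bessel's inequality, the $p_n$ with odd $n$ are summable. Thus $q\to0$ as $d\to\infty$. For unit vectors $\psi,\chi$,

$$\big\|(1-\mathcal P)|\psi\rangle\langle\chi|\big\|_2\le\|(1-\Pi_d)\psi\|+\|(1-\Pi_d)\chi\| .$$

By (18), the mean square of $\|(1-\Pi_d)U_j|n\rangle\|$ is at most $q+o(1)$ for $j<K$, with the chain started at $n$. This gives (B).

Consequently, for every finite traceless $\sigma$ on the levels $n<N$,

$$\|\mathcal E_k\sigma\|_2\to0\qquad(\nu\to0,\ k\to\infty). \tag{24}$$

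*c) Escape from a finite group of levels*

Let $N$ be finite and $\Pi=\Pi_N$. We show that, in operator norm,

$$\|U_k^\dagger\Pi U_k-\Pi\|\le Ck\,\nu^{1/(3N)} . \tag{25}$$

It is enough to take $k=1$. Let $\Pi(l)$ project on $e_0,\dots,e_{N-1}$, and let $U(s)$ be the full propagator. Differentiating $Y^\dagger\Pi Y$ and using (13) gives

$$U^\dagger\Pi U-\Pi=i\int_0^1U(s)^\dagger(V-V^\dagger)U(s)\,ds+O(\nu L^2),\qquad V=(1-\Pi(l))W\Pi(l).$$

For $0<\delta<1$ write $V=[H_0,X]+\delta X$, with

$$X=\sum_{n<N}\big[(H_0-E_n)(1-\Pi(l))+\delta\big]^{-1}V|e_n\rangle\langle e_n| .$$

The resolvent identity gives $\|X\|+\|\dot X\|\le CL^2/\delta^2$. By (5), the commutator can be integrated by parts, and it contributes $O(\nu L^2/\delta^2)$.

In $X$, all the denominators $E_m-E_n+\delta$ are bounded below except for $(m,n)=(N,N-1)$. For that pair put $u=\min(l,1)$. The gap is at least $cu^{N/2}$ by (2), and $|W_{N,N-1}|\le Cu$ because $w_N=0$. Hence $\delta\|X\|\le C\delta^{2/N}$. The choice $\delta=\nu^{1/6}$, with (7), gives (25).

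*d) Kinetic equation and entropy*

We can now state the main result.

**Theorem 1.** *Assume (5)–(9), and let $f$ be any probability density. Let $\rho$ and $\rho'$ be density matrices on the levels $n<N$.*

*(i) If $N=\infty$, the kinetic equation holds uniformly for all times:*

$$\lim_{\nu\to0}\ \sup_{k\ge0}\ \|\mathcal E_k\rho-\mathcal T^k\rho\|_2=0 . \tag{26}$$

*(ii) If $N$ is finite, then $\mathcal T^k\rho\to\Pi/N$, and (26) holds with $\rho$ replaced by $\rho-\Pi/N$. It holds for $\rho$ itself in any range $k\le k(\nu)=o(\nu^{-1/(3N)})$.*

*(iii) In both cases, for every $\varepsilon>0$ there are $\nu_0$ and $k_0$ such that, for each $\nu<\nu_0$ and all $k\ge k_0$,*

$$\|\mathcal E_k\rho-\mathcal E_k\rho'\|_2\le\varepsilon,\qquad S(\mathcal E_k\rho)\ge-k_B\ln\Big(\frac1N+\varepsilon\Big), \tag{27}$$

*where $S$ is the von Neumann entropy.*

*Proof.* By contraction we may assume that $\rho,\rho'$ are finite matrices.

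For a traceless $\sigma$, (24) gives $\|\mathcal E_k\sigma\|_2\le\varepsilon$ when $\nu<\nu_0$ and $k\ge k_0$. Letting $\nu\to0$ in (18) gives the same bound for $\mathcal T^k\sigma$. The finitely many $k<k_0$ are covered by (18). This proves (26) for traceless matrices, and also the first inequality in (27).

Next write $\rho=(\rho-\Pi_d/d)+\Pi_d/d$ with a finite $d\le N$. By (24) and contraction,

$$\limsup_{\nu\to0,\ k\to\infty}\|\mathcal E_k\rho\|_2\le d^{-1/2}. \tag{28}$$

The entropy bound follows from $S(\rho)\ge-k_B\ln\operatorname{tr}\rho^2$. If $N=\infty$, then $d$ is arbitrary and the limit (28) is zero, so the preceding argument applies to $\rho$ itself and gives (i). If $N$ is finite, $\mathcal T\Pi=\Pi$, and (25) gives $\mathcal E_k\Pi\to\Pi$ in the stated range. This completes (ii). ∎

Thus, at a fixed small speed of modulation, the mixed state never turns back into a pure one. For finite $N$ a slow escape to higher levels is not excluded, but it can neither restore the memory of the initial state nor violate the entropy bound.

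### G. Role of the second tone

Let $N$ be finite, and consider the form factor

$$\Gamma(k)=\overline{|\operatorname{tr}\Pi U_k|^2}=\sum_{n,m<N}\langle n|\,\mathcal E_k(|n\rangle\langle m|)\,|m\rangle .$$

The kinetic equation predicts for it the trace $\operatorname{Tr}\mathcal T^k$ on $N\times N$ matrices, which tends to 1.

Suppose instead that the drive is periodic, because $\eta=0$ or because $\gamma$ is a sharp rational multiple of $2\pi$. Let $m$ be a multiple of the period. The proof of (25) still applies. Hence, for fixed $j$, $\Pi U_{mj}\Pi=T^j+o(1)$ with a unitary $N\times N$ matrix $T$. In terms of its eigenphases $\omega_a$,

$$\sum_{i,j<K}|\operatorname{tr}T^{j-i}|^2=\sum_{a,b}\Big|\sum_{j<K}e^{\mathrm ij(\omega_a-\omega_b)}\Big|^2\ge NK^2 .$$

This is the familiar plateau of the form factor [13]. The terms with $i=j$ give $KN^2$, so $\Gamma(mj)\ge N(K-N)/(K-1)-o(1)$ for some $1\le j<K$. Since $m$ and $K$ can be taken large,

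$$\liminf_{\nu\to0}\ \max_{k\le\nu^{-1/(4N)}}|\Gamma(k)-\operatorname{Tr}\mathcal T^k|\ge N-1 . \tag{29}$$

Under the assumptions of Theorem 1 this limit is zero. A periodic drive therefore violates the kinetic equation even after the symmetry has been broken.

An incommensurate second tone is not enough either, if its frequency is sharp. Let only $x$ be uncertain. The proof of Lemma 2 shows that (18) holds for all $\gamma$ outside a countable set. But the maximum in (29) is continuous in $\gamma$. The set of $\gamma$ for which it exceeds $1/2$ at some $\nu<1/r$ is thus open, and it is dense by (29). We intersect these sets over $r=1,2,\dots$ and apply Baire's theorem. For a residual set of frequencies, the kinetic equation holds for every fixed number of cycles and yet fails to hold uniformly.

## II. Random Matrix Statistics of the Evolution Operator

In [1] random matrix statistics was a separate hypothesis. For the pendulum it follows from Lemma 3. Alternating independent random diagonal matrices with fixed rotations is a known way to approach the Haar measure [14]. Here all the phases come from the two numbers $x,\gamma$, and we need not know whether the Mathieu characteristics are rationally independent.

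Let $N$ be finite and $r\ge1$. For an operator $\sigma$ on $(\mathbb C^N)^{\otimes r}$, let $\sigma^H$ be the Haar average of $T^{\otimes r}\sigma T^{\dagger\otimes r}$ over $T\in U(N)$.

**Theorem 2.** *Under the assumptions of Theorem 1,*

$$\Big\|\overline{U_k^{\otimes r}(\sigma-\sigma^H)U_k^{\dagger\otimes r}}\Big\|_2\to0\qquad(\nu\to0,\ k\to\infty). \tag{30}$$

*If also $k\nu^{1/(3N)}\to0$, then $\Pi U_k\Pi$ converges in distribution, up to an overall phase, to the circular unitary ensemble.*

*Proof.* Let $\pi$ be the representation $\pi(T)\sigma=T^{\otimes r}\sigma T^{\dagger\otimes r}$, restricted to the orthogonal complement of its invariant vectors. This space contains $\sigma-\sigma^H$. It splits into weight spaces, on which $\operatorname{diag}(e^{i\beta_n})$ acts as $e^{i\sum c_n\beta_n}$ with integers $c_n$ and $\sum c_n=0$. Let $P$ project on the weights for which $\sum c_nE_n(l)$ is constant.

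We apply Lemma 3 to $r$ copies of the pendulum. Property (B) holds with a projector of rank $N^{2r}$.

To check (A), decompose each factor $\pi(D_a)$ in $\pi(A_j)$ into weights. By Lemma 2 all the terms oscillate except those which sum to $\mathcal S^j$, where

$$\mathcal S=\pi(D_2)P\,\pi(R_+)\,\pi(D_1)P\,\pi(R_-).$$

This operator is independent of $x,\gamma$. We claim that

$$\max_D\|P\pi(R_-)\pi(D)P\pi(R_+)P\|<1, \tag{31}$$

the maximum being over diagonal unitary matrices. It follows that $\|\mathcal S^2\|<1$ uniformly in $\nu$. The numbers $C_j$ then decay exponentially, which gives (A).

Suppose that (31) fails. Then there are a matrix $D$ and a unit vector $u$ such that $u$, $\pi(R_-)u$ and $\pi(DR_+)^{-1}u$ all lie in the range of $P$. Under the derived representation, this range is annihilated by

$$\Lambda(l)=\operatorname{diag}\big(E_n(l)-E_n(0)\big)\qquad\text{for all }l .$$

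The complex Lie algebra $\mathfrak g$ of matrices which annihilate $u$ therefore contains

$$\Lambda(l),\qquad R_-^\dagger\Lambda(l)R_-,\qquad DR_+\Lambda(l)R_+^\dagger D^\dagger .$$

Put $\alpha_n=\Lambda_{n+1}-\Lambda_n$. The off-diagonal parts of the last two matrices consist of $|n\rangle\langle n+1|$ and $|n+1\rangle\langle n|$, with odd and even $n$ respectively. Their coefficients have modulus $|\alpha_n\sin2\vartheta_n|/2$. These matrix units are eigenvectors of the commutator with $\Lambda(l)$, with eigenvalues $\mp\alpha_n(l)$.

By (2) and (3), $\alpha_{2m-1}\sim c_ml^m$ as $l\to0$, and $\alpha_{2m}\to-(2m+1)$ as $l\to\infty$. For each parity of $n$, the functions $\pm\alpha_n$ are thus nonzero and pairwise distinct. Since $\mathfrak g$ is invariant under the commutators with all $\Lambda(l)$, it contains each of these matrix units separately, by (9).

They generate $\mathfrak{sl}(N)$, and scalar matrices act trivially. So $u$ is an invariant vector, a contradiction. This proves (31), and hence (30).

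If $k\nu^{1/(3N)}\to0$, then by (25) the operator $U_k$ acts on the first $N$ levels as a unitary $N\times N$ matrix up to $o(1)$. Such a matrix leaves $\sigma^H$ unchanged. By (30), every moment of equal degree in the entries of $\Pi U_k\Pi$ and their conjugates tends to its Haar value. These moments determine the distribution up to an overall phase. ∎

## III. Conclusion

An adiabatic force without noise can make a quantum system with one degree of freedom irreversible for all times. For the pendulum, a weak odd potential opens the passages between the rotational and tunneling doublets. A second tone decorrelates the phases of successive cycles. An arbitrarily small fixed spread of its frequency and phase then excludes every later revival.

Under these conditions the creeping of populations proposed in [1] becomes a theorem. For a generic potential the kinetic equation holds uniformly in time. For a finite group of levels, as few as four with two harmonics in $W$, we obtain the recurrence of [1], an entropy which stays above $k_B\ln N$ up to a vanishing error, and random matrix statistics. The symmetry breaking, the second tone and the spread of its frequency cannot be dropped.

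The results are limit theorems, and we have not estimated the rate of convergence in (26). They concern the pulsed modulation (6), not a purely sinusoidal one. Lemma 3 uses no property of the Mathieu equation, and it applies to any slowly driven system for which its hypotheses can be checked.
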